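\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{Ex}{Example}[section]
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title[The exterior Dirichlet problem without gluing]{The exterior Dirichlet problem for Hessian type equations: a proof without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jiang, Li and Li on the exterior Dirichlet problem for $f(\lambda(D^2u))=1$ with prescribed quadratic behavior at infinity. One explicit formula produces smooth entire subsolutions that touch the boundary data and have the required asymptotics. No ordinary differential equation is solved and no subsolutions are glued. The proof also removes the restriction on the asymptotic matrix and gives the remainder $O(|x|^{2-n})$.
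\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $D\subset\mathbb{R}^n$, $n\geq3$, be a bounded open set. We consider the exterior Dirichlet problem
\begin{equation}\label{eq:pro}
\begin{cases}
f(\lambda(D^2u))=1 & \text{in } \mathbb{R}^n\setminus\overline{D},\\
u=\varphi & \text{on } \partial D,
\end{cases}
\end{equation}
where $\lambda(M)$ is the vector of eigenvalues of a symmetric matrix $M$. The function $f$ is smooth and symmetric on an open convex symmetric cone $\Gamma$ with vertex at the origin, and
$$\{\lambda:\lambda_i>0\text{ for all }i\}\subset\Gamma\subset\{\lambda:\lambda_1+\cdots+\lambda_n>0\}.$$
We assume that
\begin{gather}
f_i:=\frac{\partial f}{\partial\lambda_i}>0\quad\text{in }\Gamma,\quad i=1,\dots,n,\label{eq:increase}\\
\limsup_{\lambda\to\lambda_0}f(\lambda)<1\quad\text{for every }\lambda_0\in\partial\Gamma.\label{eq:boundary}
\end{gather}
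Neither concavity nor homogeneity is required. At infinity the solution is to approach a given polynomial
$$Q(x):=\tfrac12x^TAx+b\cdot x+c.$$

On bounded domains, the classical theory for concave $f$ is due to Caffarelli, Nirenberg and Spruck \cite{CNS} and Trudinger \cite{Tr}. On exterior domains, Caffarelli and Li \cite{CL} solved the Monge--Amp\`ere equation for all large $c$. Their scheme was extended to Hessian equations in \cite{BLL}, to Hessian quotient equations in \cite{LiLi}, and to special Lagrangian equations in \cite{Li}. For general $f$, Li and Bao \cite{LiBao} treated $A=a^*I$, where $f(a^*,\dots,a^*)=1$. Jiang, Li and Li \cite[Theorem 1.1]{JLL} allowed any positive definite $A$ whose eigenvalues $a=\lambda(A)$ satisfy $f(a)=1$ and
\begin{equation}\label{eq:alpha}
\alpha_\delta:=\frac{\sum_ia_if_i(a)}{(2\max_ia_i+\delta)\max_if_i(a)}>1.
\end{equation}
Here $\delta>0$, or $\delta\geq0$ in two special cases. For large $c$ they obtained a unique viscosity solution with
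\begin{equation}\label{eq:JLL}
u-Q=O(|x|^{2-2\alpha_\delta})\quad\text{as }|x|\to\infty.
\end{equation}
Variable right-hand sides were then studied by Li and Wang \cite{LW}.

For particular operators, the restrictions on $A$ were removed in 2026. Bao and Jiang, working on Hessian equations, introduced the idea of measuring distance at infinity by the operator linearized at $A$ (we rely on the accounts of their work in \cite{LeiLi,LiaoBao}). The linearized operator is also used by Liao and Bao \cite{LiaoBao} for Hessian quotient equations, and by Lei and Li for mixed quotient equations \cite{LeiLi2} and special Lagrangian equations \cite{LeiLi}. These papers reach the remainder $O(|x|^{2-n})$. They also construct classical solutions, which we do not consider.

We use the standard notion of viscosity solution. A $C^2$ function $\psi$ is \emph{admissible} if $\lambda(D^2\psi)\in\overline\Gamma$. On $\partial\Gamma$, the value of $f$ means the upper limit in \eqref{eq:boundary}.

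\begin{Def}\label{def:visc}
An upper (lower) semicontinuous real function $u$ on an open set is a \emph{subsolution} (\emph{supersolution}) if
$$f(\lambda(D^2\psi(x_0)))\geq1\quad(\leq1)$$
whenever $\psi$ is admissible near $x_0$ and $u-\psi$ has a local maximum (minimum) at $x_0$. A \emph{viscosity solution} of \eqref{eq:pro} is a function $u\in C^0(\mathbb{R}^n\setminus D)$ that has both properties in $\mathbb{R}^n\setminus\overline D$ and equals $\varphi$ on $\partial D$.
\end{Def}

As usual in this subject, a smooth convex domain is called \emph{strictly convex} if its principal curvatures are positive. Both conventions are compared with the wording of \cite{JLL} in Remarks \ref{rk:convex} and \ref{rk:test}.

Our main result is the following.

\begin{Thm}\label{thm:main}
Let $D\subset\mathbb{R}^n$, $n\geq3$, be a smooth, bounded, strictly convex open set, let $\varphi\in C^2(\partial D)$, and assume \eqref{eq:increase} and \eqref{eq:boundary}. Let $b\in\mathbb{R}^n$, and let $A$ be any symmetric matrix with $\lambda(A)\in\Gamma$ and $f(\lambda(A))=1$. There is a constant $c_*$, depending only on $n,f,A,b,D$ and $\|\varphi\|_{C^2(\partial D)}$, such that for every $c>c_*$ problem \eqref{eq:pro} has exactly one viscosity solution with $u-Q\to0$ at infinity. This solution satisfies
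\begin{equation}\label{eq:asym}
0\leq Q-u=O(|x|^{2-n})\quad\text{as }|x|\to\infty.
\end{equation}
\end{Thm}

\begin{Rk}
Theorem \ref{thm:main} contains \cite[Theorem 1.1]{JLL}, including its cases with $\delta=0$. Indeed, if $A$ is positive definite, $\delta\geq0$ and \eqref{eq:alpha} holds, then $1<\alpha_\delta\leq n/2$. So \eqref{eq:asym} implies \eqref{eq:JLL}, which gives existence, and \eqref{eq:JLL} implies $u-Q\to0$, which gives uniqueness.
\end{Rk}

The main task is to find subsolutions that are correct both on $\partial D$ and at infinity. The earlier proofs build one subsolution for each purpose and glue them, tuning parameters so that the graphs cross in an annulus and the constant at infinity equals $c$. In \cite{JLL} the outer piece comes from an implicit ordinary differential equation, whose asymptotics and dependence on the initial value must be analyzed. The simplest earlier argument that we know, and the closest to ours, is that of \cite[Sections 2 and 3]{LeiLi} for the special Lagrangian operator. There the outer piece is a combination of two powers of the linearized distance. It is joined to an envelope of paraboloids, with the two coefficients, the annulus and the paraboloids all adjusted as $c$ grows.

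Our observation is that one function can serve both purposes. With $m=(n-2)/2$, we take
$$Q-T\Big(1+\frac{q}{mT}\Big)^{-m},$$
where $T>0$ is a constant and $Q-T+q$ is a paraboloid touching $\varphi$ from below at a boundary point where $q=0$. By Bernoulli's inequality this function lies under the paraboloid, so it is still a boundary barrier. It is also $Q$ minus an affine image of the Aubin--Talenti function $(1+|y|^2)^{-m}$ \cite{Au,Ta}, which is strictly superharmonic on all of $\mathbb{R}^n$ and decays like $|y|^{2-n}$. This makes it an entire subsolution with the right asymptotics, and nothing is left to match.

The other ingredients are known. Touching paraboloids go back to \cite{CL}, and those used here appear in \cite{LeiLi}. Absorbing the Taylor remainder into a strict inequality for the linearized operator is done near infinity in \cite{LeiLi2,LeiLi,LiaoBao}. The harmonic upper barrier is as in \cite{BLL}.

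Section \ref{sec:2} constructs the subsolutions. Subsection \ref{subsec:3-1} deduces Theorem \ref{thm:main} by Perron's method, quoting only three general facts from \cite{CIL}. Subsection \ref{subsec:3-2} contains examples and the two remarks on conventions. Throughout, eigenvalues are listed in increasing order, $\|\cdot\|$ is the operator norm of a matrix, $m=(n-2)/2$, and the hypotheses of Theorem \ref{thm:main} are in force.

\section{Entire subsolutions}\label{sec:2}

The goal of this section is Proposition \ref{pro:sub}. We begin with the Taylor expansion of the operator at $A$. It is standard (see \cite{Ball}), and we include a direct proof.

\begin{Lem}\label{lem:taylor}
There are a positive definite matrix $L$ and constants $r_0,C_0>0$, depending only on $n,f,A$, such that every symmetric $E$ with $\|E\|\leq r_0$ satisfies $\lambda(A+E)\in\Gamma$ and
$$f(\lambda(A+E))\geq1+\tr(LE)-C_0\|E\|^2.$$
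\end{Lem}

\begin{proof}
Let $a=\lambda(A)$. By symmetry, $f_i(a)=f_j(a)$ whenever $a_i=a_j$. Hence there is a polynomial $P$ of one variable with $P'(a_i)=f_i(a)$ for all $i$, and $f(\lambda)-\sum_iP(\lambda_i)$ has a critical point at $a$. Since $|\lambda_i(A+E)-a_i|\leq\|E\|$, for small $E$ we have $\lambda(A+E)\in\Gamma$ and
\begin{align*}
f(\lambda(A+E))-1&=\tr P(A+E)-\tr P(A)+O(\|E\|^2)\\
&=\tr(P'(A)E)+O(\|E\|^2).
\end{align*}
The matrix $L:=P'(A)$ has eigenvalues $f_i(a)>0$.
\end{proof}

\begin{Lem}\label{lem:bubble}
There is $\varepsilon=\varepsilon(n,f,A)>0$ with the following property. If $T>0$ and $\Phi$ is a quadratic polynomial with
$$D^2\Phi=\frac{\varepsilon}{mT}L^{-1}\quad\text{and}\quad\Phi\geq\frac12\ \text{ on }\mathbb{R}^n,$$
then $w:=Q-T\Phi^{-m}$ satisfies $\lambda(D^2w)\in\Gamma$ and $f(\lambda(D^2w))\geq1$ on $\mathbb{R}^n$.
\end{Lem}

\begin{proof}
Complete the square to write $\Phi=\beta+|y|^2$, where $\beta\geq\frac12$ and $y=(\frac{\varepsilon}{2mT})^{1/2}L^{-1/2}(x-x_0)$. Since $2(m+1)=n$, differentiation gives
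$$E:=D^2w-A=\varepsilon\,\Phi^{-n/2}L^{-1/2}\Big(I-n\frac{yy^T}{\Phi}\Big)L^{-1/2}.$$
The matrix in parentheses has trace $n\beta/\Phi$ and eigenvalues in $[1-n,1]$. Thus, with $C_1=n\|L^{-1}\|$,
$$\tr(LE)=n\beta\varepsilon\,\Phi^{-n/2-1}\geq\varepsilon\,\Phi^{-n/2-1},\qquad\|E\|\leq C_1\varepsilon\,\Phi^{-n/2}.$$
As $\Phi\geq\frac12$ and $\Phi^{-n}=\Phi^{-m}\Phi^{-n/2-1}$, it follows that
$$\|E\|\leq2^{n/2}C_1\varepsilon,\qquad\|E\|^2\leq2^mC_1^2\varepsilon\tr(LE).$$
Choose $\varepsilon$ with $2^{n/2}C_1\varepsilon\leq r_0$ and $2^mC_0C_1^2\varepsilon\leq1$, and apply Lemma \ref{lem:taylor}.
\end{proof}

We fix this $\varepsilon$, and choose $T$ and $\Phi$ to fit the boundary data.

\begin{Pro}\label{pro:sub}
There is $c_*$, depending only on the quantities listed in Theorem \ref{thm:main}, such that for every $c>c_*$ and $\xi\in\partial D$ there is $u_\xi\in C^\infty(\mathbb{R}^n)$ with
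\begin{enumerate}
\item[(i)] $\lambda(D^2u_\xi)\in\Gamma$ and $f(\lambda(D^2u_\xi))\geq1$ on $\mathbb{R}^n$;
\item[(ii)] $u_\xi<Q$ on $\mathbb{R}^n$, and $Q-u_\xi=O(|x|^{2-n})$ at infinity;
\item[(iii)] $u_\xi\leq\varphi$ on $\partial D$, and $u_\xi(\xi)=\varphi(\xi)$.
\end{enumerate}
\end{Pro}

\begin{proof}
Let $\nu$ be the outer unit normal of $D$. There is $\kappa=\kappa(D)>0$ with
\begin{equation}\label{eq:convex}
\nu(\xi)\cdot(x-\xi)\leq-\kappa|x-\xi|^2\quad\text{for all }x,\xi\in\partial D.
\end{equation}
This follows from the positivity of the curvatures when $|x-\xi|$ is small, and from compactness otherwise.

Extend $\varphi$ to $\mathbb{R}^n$ with $C^2$ norm at most $C(D)\|\varphi\|_{C^2(\partial D)}$, and put $h=Q-\varphi$. Note that $h-c$ does not depend on $c$. Define
\begin{gather*}
K=\frac{\varepsilon\|L^{-1}\|+\max_{\overline D}\|D^2h\|}{2\kappa},\qquad p_\xi=K\nu(\xi)-\nabla h(\xi),\\
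q_\xi(x)=p_\xi\cdot(x-\xi)+\frac\varepsilon2(x-\xi)^TL^{-1}(x-\xi).
\end{gather*}
By \eqref{eq:convex} and Taylor's formula for $h$,
\begin{equation}\label{eq:touch}
q_\xi\leq h(\xi)-h\quad\text{on }\partial D.
\end{equation}
The vectors $p_\xi$ are bounded and independent of $c$. So there is $c_*$, with the stated dependence, such that $c>c_*$ implies
\begin{equation}\label{eq:cstar}
m\varepsilon\,h(\xi)>p_\xi^TLp_\xi\quad\text{for all }\xi\in\partial D.
\end{equation}
Then $h(\xi)>0$ and $\min_{\mathbb{R}^n}q_\xi=-p_\xi^TLp_\xi/(2\varepsilon)>-mh(\xi)/2$. Set
\begin{equation}\label{eq:uxi}
u_\xi:=Q-h(\xi)\Big(1+\frac{q_\xi}{m\,h(\xi)}\Big)^{-m}.
\end{equation}
Lemma \ref{lem:bubble} with $T=h(\xi)$ gives (i). Property (ii) holds because $q_\xi$ grows like $|x|^2$. Finally, the inequality $(1+t)^{-m}\geq1-mt$ for $t>-1$ and \eqref{eq:touch} give
$$u_\xi\leq Q-h(\xi)+q_\xi\leq Q-h=\varphi\quad\text{on }\partial D,$$
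with equality at $\xi$, where $q_\xi=0$. This is (iii).
\end{proof}

\section{Proof of Theorem \ref{thm:main} and some applications}\label{sec:3}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:3-1}

What remains is routine viscosity theory. To apply \cite{CIL} as it stands, we first rewrite the equation with an operator defined on all symmetric matrices. This device belongs to the theory of Krylov \cite{Kr} and Harvey and Lawson \cite{HL}; the latter authors call $G$ below the canonical operator.

\begin{Lem}\label{lem:G}
There is a continuous function $G$ on the symmetric matrices such that
\begin{enumerate}
\item[(a)] $G(M+tI)=G(M)+t$, and $G(M)\leq G(N)$ if $M\leq N$;
\item[(b)] $G(M)\geq0$ $(>0)$ if and only if $\lambda(M)\in\Gamma$ and $f(\lambda(M))\geq1$ $(>1)$;
\item[(c)] the subsolutions (supersolutions) of Definition \ref{def:visc} are exactly the viscosity solutions of $G(D^2u)\geq0$ $(\leq0)$, tested with all $C^2$ functions.
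\end{enumerate}
\end{Lem}

\begin{proof}
Since $\Gamma$ is an open convex cone containing the positive cone, increasing the coordinates of a point of $\Gamma$ keeps it in $\Gamma$. By \eqref{eq:increase} it also increases $f$. Hence $\{t:\lambda(M-tI)\in\Gamma\}$ is an interval $(-\infty,t_0)$ with $t_0\leq\tr M/n$, on which $f(\lambda(M-tI))$ is strictly decreasing. This function exceeds $f(\lambda(A))=1$ for very negative $t$, and is less than $1$ near $t_0$ by \eqref{eq:boundary}. Let $G(M)$ be the unique $t$ at which it equals $1$. Then (b) holds, and so does (a), because $M\leq N$ implies $\lambda_i(M)\leq\lambda_i(N)$. By (a), $|G(M)-G(N)|\leq\|M-N\|$.

All of (c) is immediate from (b), except that a subsolution admits no upper test function $\psi$ with $G(D^2\psi(x_0))=-t<0$. If it did, then for $s$ slightly less than $t$ the upper test function $\psi+\frac s2|x-x_0|^2$ would be admissible near $x_0$ and give $f<1$, contrary to Definition \ref{def:visc}.
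\end{proof}

By (a) and (b), each $u_\xi$ is a subsolution and $Q$ is a supersolution. Harmonic functions are also supersolutions, because $\lambda(M)\notin\Gamma$ when $\tr M=0$.

The following facts hold for $G(D^2u)=0$ whenever $G$ is continuous and nondecreasing. We write $u^*$ and $u_*$ for the upper and lower semicontinuous envelopes of $u$.

\begin{Thm}[\cite{CIL}]\label{thm:CIL}
Let $\Omega\subset\mathbb{R}^n$ be open.
\begin{enumerate}
\item[(1)] \textup{(Lemma 3.1 and Theorem 3.2 there.)} Let $\Omega$ be bounded, let $u$ and $-v$ be upper semicontinuous on $\overline\Omega$, and suppose $\max_{\overline\Omega}(u-v)>\max_{\partial\Omega}(u-v)$. Then there are matrices $X\leq Y$ such that $X$ is a limit of Hessians of upper test functions for $u$, and $Y$ is a limit of Hessians of lower test functions for $v$, taken at contact points in $\Omega$.
\item[(2)] \textup{(Lemma 4.2 there.)} If $u$ is the supremum of a nonempty family of subsolutions and is locally bounded above, then $u^*$ is a subsolution.
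\item[(3)] \textup{(Lemma 4.4 there.)} If $u$ is a locally bounded subsolution and $u_*$ is not a supersolution, then there is a subsolution $U\geq u$, $U\not\equiv u$, that equals $u$ outside a compact subset of $\Omega$.
\end{enumerate}
\end{Thm}

\begin{Lem}\label{lem:compar}
Let $u$ be a subsolution and $v$ a supersolution in an open set $\Omega$, with $u$ and $-v$ upper semicontinuous on $\overline\Omega$ and $u\leq v$ on $\partial\Omega$. If $\Omega$ is unbounded, suppose also that $\limsup_{|x|\to\infty}(u-v)\leq0$. Then $u\leq v$ in $\Omega$.
\end{Lem}

\begin{proof}
By subtracting an arbitrarily small constant from $u$ and intersecting $\Omega$ with a large ball, we may assume that $\Omega$ is bounded. If $u>v$ somewhere, then Theorem \ref{thm:CIL}(1) applies to $u+\frac\eta2|x|^2$ and $v$ for small $\eta>0$. It gives $X\leq Y$ with $G(X-\eta I)\geq0\geq G(Y)$. Thus $\eta\leq G(X)\leq G(Y)\leq0$, a contradiction.
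\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Uniqueness follows from Lemma \ref{lem:compar}. For existence, let $\Omega=\mathbb{R}^n\setminus\overline D$ and take $c>c_*$ as in Proposition \ref{pro:sub}. Let $\mathcal S$ be the set of upper semicontinuous functions $v$ on $\overline\Omega$ that are subsolutions in $\Omega$ and satisfy $v\leq Q$ on $\overline\Omega$ and $v\leq\varphi$ on $\partial D$. It contains every $u_\xi$. Define
$$u:=\sup_{v\in\mathcal S}v.$$

Fix an open ball $B\supset\overline D$. Let $H$ be the harmonic function in $B\setminus\overline D$ with boundary values $\varphi$ on $\partial D$ and $Q$ on $\partial B$. By Lemma \ref{lem:compar}, every $v\in\mathcal S$ satisfies $v\leq H$ on $B\setminus D$. Therefore, for all $\xi\in\partial D$,
$$u_\xi\leq u_*\leq u^*\leq Q\ \text{ on }\overline\Omega,\qquad u^*\leq H\ \text{ on }B\setminus D.$$
By Proposition \ref{pro:sub}, both $u_*$ and $u^*$ equal $\varphi$ on $\partial D$ and satisfy \eqref{eq:asym}.

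Theorem \ref{thm:CIL}(2) now shows that $u^*\in\mathcal S$, so $u=u^*$. If $u_*$ were not a supersolution, the function $U$ of Theorem \ref{thm:CIL}(3) would satisfy $U\leq Q$ by Lemma \ref{lem:compar}. It would then belong to $\mathcal S$, contradicting the definition of $u$. Hence $u_*$ is a supersolution, and Lemma \ref{lem:compar} gives $u\leq u_*$. So $u$ is continuous on $\overline\Omega$ and is the required solution.
\end{proof}

\subsection{Some applications and remarks}\label{subsec:3-2}

\begin{Ex}[The standard operators]
Let $\sigma_k$ be the $k$-th elementary symmetric function, $\sigma_0=1$, and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. Conditions \eqref{eq:increase} and \eqref{eq:boundary} hold for $\sigma_k/\sigma_l$ on $\Gamma_k$, $0\leq l<k\leq n$; see \cite{CNS,Tr}. They also hold for $\Theta^{-1}\sum_i\arctan\lambda_i$ on $\Gamma_n$ when $(n-1)\pi/2\leq\Theta<n\pi/2$. Formula \eqref{eq:uxi} thus handles all these equations at once; compare \cite{CL,LeiLi,LiaoBao}. For instance, it covers $\det D^2u=1$ in $\mathbb{R}^3$ with $A=\mathrm{diag}(\frac12,1,2)$, where $\alpha_0=\frac38$ and \eqref{eq:alpha} fails.
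\end{Ex}

\begin{Ex}[Sharpness of the rate]
For $\Delta u=1$, the function $Q-u$ is harmonic and tends to $0$ at infinity. It is positive on $\partial D$ by \eqref{eq:cstar}. Hence it dominates a positive multiple of $|x-z|^{2-n}$ for $z\in D$, and the exponent in \eqref{eq:asym} cannot be improved.
\end{Ex}

We end by checking that our two conventions lose nothing from the statement in \cite{JLL}. Neither remark is used in the proof of Theorem \ref{thm:main}.

\begin{Rk}\label{rk:convex}
Strict convexity cannot be read, here or in \cite{JLL}, as the mere absence of segments in $\partial D$. Take $f=\sigma_n$, and suppose that $D=\{x_n<-|x'|^4\}$ and $\varphi=-|x'|^2$ near the origin. A solution $u$ would be locally convex. Convexity on vertical segments gives $u(x',0)\leq-|x'|^2+C|x'|^4$ for small $x'$. This is impossible, since $u(\cdot,0)$ is convex and vanishes at $0$.
\end{Rk}

\begin{Rk}\label{rk:test}
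The definition in \cite{JLL} is worded with \emph{global} test functions, which are admissible and lie on one side of $u$ throughout $\Omega=\mathbb{R}^n\setminus\overline D$. Our solution is clearly a solution in that sense. Conversely, let $u\in C^0(\overline\Omega)$ be a solution in that sense with $u-Q\to0$. We show that $u$ satisfies Definition \ref{def:visc}, so that uniqueness holds under either wording.

If $u$ is not a subsolution (supersolution) at $x_0$, there is a quadratic polynomial $P$ with $\lambda(D^2P)\in\Gamma$ and $f(\lambda(D^2P))<1$ $(>1)$ that touches $u$ strictly from above (below) at $x_0$, on a closed ball $B'\subset\Omega$ centered there. In the first case $P+k|x-x_0|^4$ is a global test function for large $k$, a contradiction. So $u$ is a subsolution.

For the second case, we first approximate $u$ uniformly on $\overline\Omega$ by smooth admissible functions. We may assume $0\in D$ and $b=0$. As $\tau\downarrow1$, the subsolutions $\tau^{-2}u(\tau x)$, defined on neighborhoods of $\overline\Omega$, converge uniformly to $u$, and each is a uniform limit of its mollifications. These mollifications are admissible. Indeed, the closed cone $\mathcal C=\{M:\lambda(M)\in\overline\Gamma\}$ is convex \cite{Da} and lies between $\{M\geq0\}$ and $\{\tr M\geq0\}$. It is therefore an intersection of half-spaces $\{\tr(NM)\geq0\}$ with $N$ positive definite. Each inequality $\tr(ND^2v)\geq0$ expresses subharmonicity in suitable linear coordinates, and so survives mollification.

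Now choose $\eta>0$ with $P\leq u-5\eta$ on $\partial B'$, a smooth admissible $w$ with $u-3\eta\leq w\leq u-2\eta$, and a smooth convex $\chi$ with $\chi(t)=\max\{t,0\}$ for $|t|\geq\eta$. Let $\psi=w+\chi(P-w)$ in $B'$ and $\psi=w$ elsewhere. Then $\psi$ is smooth, $\psi\leq u$, and $\psi=P$ near $x_0$. It is admissible because $D^2\psi\geq\chi'D^2P+(1-\chi')D^2w\in\mathcal C$ in $B'$. So $\psi$ is a global test function, again a contradiction.
\end{Rk}

\end{document}
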